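# Achievable Error Exponents for Classical-Quantum and Multiple Access Channels via Low-Cost Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a small gap $\varepsilon$ below capacity, the best error exponent of a channel with dispersion $V$ is $(1+o(1))\varepsilon^2/(2V)$. The Blokh–Zyablov exponent of multilevel concatenation, the standard benchmark for efficient decoding, is one quarter of this. We attain the full value on every finite classical-quantum channel with $V>0$, using linear-time encoders and decoders with $O(n\log n)$ quantum gates. For discrete and Gaussian multiple access channels with any number of users, we attain in linear time the leading term of the joint-decoding exponent near the interior of the sum-rate face. The main tool is a tree of hash functions that divides the receiver's uncertainty into stages with almost identical fluctuations.

## I. Introduction

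Consider a memoryless channel of capacity $C$, used $n$ times at rate $R=C-\varepsilon$. The least error probability decays with an exponent $E(R)$, and

$$E(C-\varepsilon)=(1+o(1))\frac{\varepsilon^2}{2V}\qquad(\varepsilon\to0),\tag{1}$$

where $V>0$ is the dispersion. This law holds for classical channels [1], [2] and for classical-quantum (cq) channels [3], [4]. The high-rate reliability function of cq channels was determined in [5]–[7]. For a multiple access channel (MAC), joint decoding of random codes gives an exponent of the same form, with $\varepsilon$ the gap to the sum-rate bound [8]. All these achievability results use decoders that examine exponentially many messages.

Forney's concatenation [9] gives exponentially small error at polynomial cost. Its multilevel form [10] achieves

$$\max_{R<R_0<C}(R_0-R)\Big(\int_0^{R_0}\frac{dx}{E(x)}\Big)^{-1}=(1+o(1))\frac{\varepsilon^2}{8V},$$

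and linear time suffices for this [11], [12]. To our knowledge, no better constant has been published for efficient decoding on general channels.

The loss arises because every decoding stage needs its own margin against fluctuations of the noise. Rate splitting on a MAC [13] also introduces separate stages. A quantum receiver has a further difficulty: a failed decoding attempt may damage the received state.

This paper removes the factor of four. Margins add like standard deviations, so nothing is lost if the fluctuations of all stages are proportional. We construct stages for which this is nearly true.

Call a code sequence *efficient* if its description has $O(n)$ words and its encoders and decoder run in time $O(n)$ on a word RAM. For a cq channel, the decoder is instead a circuit of $O(n\log n)$ gates from a finite set. For Gaussian channels, real operations have unit cost. The constants and the gate set may depend on the channel and the rates. Let $E_{\rm eff}(R)$ be the supremum of $\liminf_n(-n^{-1}\ln P_e)$ over efficient sequences of rate at least $R$, where $P_e$ is the average error probability.

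Our contributions are as follows.

- For every finite cq channel with $V>0$, we prove $E_{\rm eff}(C-\varepsilon)=(1+o(1))\varepsilon^2/(2V)$. No code of any complexity has a better constant (Theorem 1).
- For discrete and Gaussian $K$-user MACs, efficient codes attain the leading term of the joint-decoding exponent near every interior point of the sum-rate face (Theorem 2).
- We show that a tree of hashes divides one Gaussian fluctuation into any prescribed number of nearly equal parts (Lemma 2).

The results concern the limit $\varepsilon\to0$. We do not prove $E_{\rm eff}(R)=E(R)$ at a fixed rate. The codes are chosen at random, and the constants in their complexity are very large.

Sec. II describes the inner receiver, and Sec. III allocates its redundancy. Sec. IV adds the outer codes and derives the exponent. Sec. V treats the MAC, and Sec. VI concludes. Rates are in bits, $\log$ has base 2, and $g$, $g_v$ denote independent standard normal variables.

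## II. Multistage Receiver

Let $x\mapsto\rho_x$ be a cq channel with finite input alphabet and finite-dimensional output. For a capacity-achieving distribution $P$, put $\sigma=\sum_xP(x)\rho_x$. Then $D(\rho_x\|\sigma)=C$ on the support of $P$. Choose such a $P$ to minimize

$$V=\sum_xP(x)\operatorname{Tr}\rho_x(\log\rho_x-\log\sigma-C)^2,$$

and restrict the output space to the support of $\sigma$.

The message is divided into $M$ *groups*. Each group has $m$ *blocks*, and each block carries $k$ bits in $d$ channel uses. Only $M$ grows with $n$. For a constant $A>0$ chosen later, set

$$k=\lfloor dC+A\sqrt{dV}\rfloor,\qquad \Delta=\sqrt{mdV}.$$

A group thus exceeds capacity by about $A\sqrt m\,\Delta$ bits. Parity bits, sent separately, will make up the shortfall. All codebooks and hash tables are drawn independently, so the groups are i.i.d.

We use Gao's union bound [14]. If two-outcome projective measurements are applied in sequence to a unit vector $\psi$, with desired projectors $\Pi_1,\Pi_2,\dots$, then

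$$\Pr\{\text{some undesired outcome}\}\le4\sum_i\|(I-\Pi_i)\psi\|^2.\tag{2}$$

### A. Block tests

Each block has $2^k$ codewords $x(u)$ drawn from $P^{\otimes d}$. The receiver first measures the eigenspace of $\sigma^{\otimes d}$. This is the pinching operation [15], and it leaves a state $\tilde\rho_x$ that commutes with $\sigma^{\otimes d}$.

For each $x$, fix a joint eigenbasis, and let $\lambda,\mu$ denote the eigenvalues of $\tilde\rho_x,\sigma^{\otimes d}$ on a basis vector. In the analysis we may assume that the receiver holds a basis vector $\psi$, drawn with probability $\lambda$. Put

$$\omega=(u,x(u),\psi),\qquad \iota=\log(\lambda/\mu),\qquad z=\max\{0,\lceil k-\iota\rceil\}.$$

The *test of $u'$ at level $a$*, for an integer $0\le a\le k$, projects onto the basis vectors for $x(u')$ that satisfy $\log(\lambda/\mu)\ge k-a$. We need four properties, proved in Appendix A.

- **(T1)** Given $\omega$, the true message passes with certainty if $a\ge z$, and fails with certainty otherwise.
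- **(T2)** Given $\omega$, the passing probabilities of the false messages, averaged over their codewords, sum to at most $2^a$.
- **(T3)** As $d\to\infty$, $z/\sqrt{dV}$ converges in distribution to $(A+g)_+$.
- **(T4)** For large $d$ and $0\le a\le k$, $\Pr\{z>a\}\le c_1e^{-c_2a^2/d}$, with $c_1,c_2>0$ independent of $d$.

### B. Hash tree

Place the blocks of a group at the leaves of a rooted tree, all at height 0. The *label* of a leaf is its message. An internal node $v$ has a parameter $r_v>0$ and a label of $n_v=\lceil r_v\sqrt{dV}\rceil$ bits. This label is a uniformly random function of the labels of its children.

Fix heights $h_1>\dots>h_L=0$, where $h_1$ is the height of the root. Let $s_l$ be the vector of labels at height $h_l$, and let $s_0$ be empty. Then $s_l$ determines $s_{l-1}$, and $s_L$ is the message of the group. A further random function maps $s_l$ to a long bit string, called *stream $l$*. Reading hash bits until decoding succeeds is the usual device of rateless source coding [16].

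### C. Search decoder

An *explanation at stage $l$* consists of:

- a set of nodes of height at most $h_l$ whose subtrees partition the leaves;
- a guessed label for each of these nodes;
- a level $a_v\in\{0,\dots,k\}$ for each leaf in the set.

It determines a guess of $s_l$. It is *true* if all its guessed labels are correct, and *false* otherwise. Its test is the single two-outcome measurement given by the tensor product of its leaf projectors.

Put $\beta=\lceil d^{1/4}\rceil$ and $\beta_v=(h_1+1-\operatorname{height}(v))\beta$. A chosen leaf costs $a_v+\beta_v$, and a chosen internal node costs $n_v+\beta_v$. Define

$$y_v=z_v+\beta_v\ \text{ at leaves},\qquad y_v=\min\Big\{n_v+\beta_v,\sum_{c\text{ child of }v}y_c\Big\}\ \text{ elsewhere}.$$

Let $H_l$ be the sum of $y_v$ at height $h_l$, and let $H_0=0$. If all $z_v\le k$, then $H_l$ is the least cost of a true explanation that passes.

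Suppose that the first $t_l$ bits of stream $l$ are known. Stage $l$ receives $\hat s_{l-1}$ and $\hat H_{l-1}$ from the previous stage, with $\hat H_0=0$. It lists the explanations of cost at most $\hat H_{l-1}+t_l$ that reproduce $\hat s_{l-1}$ and the known bits. It tests them in order of increasing cost, as in sequential quantum decoding [17], [18]. The first to pass supplies $\hat s_l$, and its cost is $\hat H_l$. If none passes, the decoder stops.

**Lemma 1.** *Fix the tree. With probability $1-o(1)$ as $d\to\infty$, uniformly in $t_1,\dots,t_L$, all outputs are correct, and $s_l$ is output exactly when $H_i-H_{i-1}\le t_i$ for all $i\le l$.*

*Proof:* See Appendix B. ∎

By (T3), the vector $((H_l-H_{l-1})/\Delta)_l$ converges in distribution to $(N_l)_l$, defined by

$$x_v=(A+g_v)_+\ \text{ at leaves},\qquad x_v=\min\Big\{r_v,\sum_cx_c\Big\}\ \text{ elsewhere},$$

$$\Xi_l=m^{-1/2}\sum_{\operatorname{height}(v)=h_l}x_v,\qquad \Xi_0=0,\qquad N_l=\Xi_l-\Xi_{l-1}.\tag{3}$$

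Each $N_l$ is nonnegative. Each $\Xi_l$ is a 1-Lipschitz function of $(g_v)$ in the Euclidean norm.

## III. Redundancy Allocation

### A. Equal division of the fluctuation

Let $Z=m^{-1/2}\sum_vg_v$. Suppose that a node truncates the sum of its children $\theta$ standard deviations above the mean. This removes a fraction $\pi=\Pr\{g>\theta\}$ of the linear dependence on $Z$, and creates a nonlinear part of variance only $O(\pi/\theta^2)$. About $1/\pi$ layers therefore remove a fixed fraction of $Z$ while creating little independent noise. This is a superconcentration effect in the sense of [19].

**Lemma 2.** *For every $L\ge2$ and $\delta>0$, there are a tree, parameters $A,r_v,h_l$, and constants $\mu_l$ such that*

$$\sum_l\mu_l=A\sqrt m,\qquad \|N_l-\mu_l-Z/L\|_2\le\delta\quad(1\le l\le L).$$

*Proof:* See Appendix C. ∎

### B. Cost of one round

For a bounded random variable $G$, define

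$$\Gamma(G)=\inf_{s>0}\frac{\frac12+\ln\mathbb Ee^{sG}}{s}.$$

This is the entropic value at risk [20]. By Chernoff's bound, if $\alpha>\Gamma(G)$, the average of $M$ independent copies of $G$ exceeds $\alpha$ with probability at most $e^{-M/2}$.

The functional is monotone, commutes with adding constants, and is at most $\sup G$. Moreover,

$$\Gamma(G)\le\mathbb EG+b\quad\text{if $G$ is a $b$-Lipschitz function of $g$},\tag{4}$$

$$\Gamma(G)<\frac2{\ln(1/p)}\quad\text{if $0\le G\le1$ and $\Pr\{G>0\}\le p$, where $0<p<1$}.\tag{5}$$

Here (4) follows from Gaussian concentration, and (5) follows by taking $s=\ln(1/p)$.

### C. Staggered streams

Measure bits in units of $\Delta$. Stream $l$ starts with a prefix of length $a_l\ge0$, and all streams then advance together at speed $1/L$. In the limit (3), stage $l$ is solved at time $T_l$, and the unsolved fraction at time $t$ is at most $G_t$, where

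$$T_l=\max_{i\le l}L(N_i-a_i),\qquad G_t=\frac1L\#\{l:T_l\ge t\}.$$

The receiver can compute further bits of a solved stream itself, so only the fraction $G_t$ needs protection. We stagger the prefixes to make $G_t$ almost linear in $Z$.

**Lemma 3.** *For every $\eta>0$, the tree, its parameters and $a_1,\dots,a_L\ge0$ can be chosen so that*

$$\sum_la_l+\int_0^\infty\Gamma(G_t)\,dt\le A\sqrt m+1+\eta.\tag{6}$$

*Proof:* Fix an integer $B\ge2$, and put $w=B^2$ and $L=B^3$. Apply Lemma 2, and set $a_l=\mu_l-(B+wl/L)/L$. Then

$$\sum_la_l\le A\sqrt m-B-w/2.\tag{7}$$

As $\delta\to0$, the $L^2$ distance between $L(N_l-a_l)$ and $Z+B+wl/L$ tends to zero. The latter variable has a fixed nonzero negative part, whereas $N_l\ge0$. Hence $a_l\ge0$ for small $\delta$. Also, $(T_l)_l$ converges in distribution to $(Z+B+wl/L)_l$. Let $G_t^*$ be defined from this limit vector.

Since $G_t$ is an upper semicontinuous function of $(T_l)$, the portmanteau theorem gives $\limsup\Gamma(G_t)\le\Gamma(G_t^*)$. Each $L(N_l-a_l)$ is $2L$-Lipschitz, with mean at most $B+w+1$ for small $\delta$. Thus, for $t>B+w+1$,

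$$\Pr\{G_t>0\}\le L\exp\Big(-\frac{(t-B-w-1)^2}{8L^2}\Big).$$

By (5), $\Gamma(G_t)$ has an integrable majorant independent of $\delta$. Consequently $\limsup\int\Gamma(G_t)\,dt\le\int\Gamma(G_t^*)\,dt$.

Let $\phi(y)=\min\{1,(1-y/w)_+\}$. Then $G_t^*\le\phi(t-B-Z)+1/L$, and

$$\int_0^\infty\mathbb E\phi(t-B-Z)\,dt\le\mathbb E(Z+B)_++\frac w2\le B+\frac1B+\frac w2.$$

Use (4) on $[0,w+2B]$. Beyond this interval, (5) gives $\Gamma(G_t^*)\le4/(t-B-w)^2$. Therefore

$$\int_0^\infty\Gamma(G_t^*)\,dt\le B+\frac1B+\frac w2+(w+2B)\Big(\frac1w+\frac1L\Big)+\frac4B\le B+\frac w2+1+\frac9B.$$

Add (7), and take $B$ large and then $\delta$ small. ∎

## IV. Achievable Exponents

### A. Outer codes

A *sketch* of a word is a string of parity bits that is available to the decoder without error.

**Lemma 4.** *Consider words of $N$ symbols with $b$ bits each, where $N$ is large in terms of the other parameters.*

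*(a) For every $f>0$, a sketch of at most $c_0f^{3/4}Nb$ bits corrects any $fN$ symbol errors. The constant $c_0$ is absolute.*

*(b) For $0\le\alpha\le2$, $0<\gamma\le1$ and $b\ge b_0(\gamma)$, a sketch of at most $(\alpha+\gamma)Nb$ bits corrects any $e$ errors and $s$ erasures with $2e+s\le\alpha N$.*

*Encoding and decoding take time $O(N)$. Decoding is also possible with $O(N\log N)$ Boolean gates.*

*Proof:* See Appendix D. ∎

Fix $\eta>0$ and a design satisfying (6). We analyze each round below on the undisturbed received state, assuming that earlier rounds gave correct results. Sec. IV-D justifies this.

### B. Main rounds

Put $b=\lceil\eta\Delta/L\rceil$. The first $\lceil a_l\Delta\rceil$ bits of each stream $l$ are included in the parity. The following bits are cut into chunks of $b$ bits.

In round $j=1,\dots,J$, every group runs the search decoder with its prefixes and the first $j-1$ chunks of each stream. It computes chunk $j$ of every solved stream and marks the other chunks as erased. A sketch from Lemma 4(b) then recovers all $LM$ chunks.

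Let $D_j$ be the number of erasures plus twice the number of errors in one group, divided by $L$. Lemma 1, the convergence to (3) and the portmanteau theorem give

$$\limsup_{d\to\infty}\Gamma(D_j)\le\Gamma(G_{(j-1)\eta}).$$

Use $\alpha=\Gamma(G_{(j-1)\eta})+\gamma$ in round $j$. For large $d$, the round then fails with probability at most $e^{-M/2}$. Since $\Gamma(G_t)$ is nonincreasing and at most 1, the prefixes and these sketches take at most

$$\Big(\sum_la_l+\eta+\int_0^\infty\Gamma(G_t)\,dt+2\gamma J\eta+o(1)\Big)\Delta\tag{8}$$

bits per group.

### C. Final rounds

After round $J$, the search decoder misses the message of a group with probability at most $\Pr\{T_L\ge J\eta\}+o(1)$. This is below any prescribed $p_0>0$ when $J$ and $d$ are large.

Put $q_i=2^i\lceil\Lambda\sqrt d\rceil$, and let $i^*$ be the first index with $q_i>k$. For $i<i^*$, assign to each group a fresh random hash of its message, of length $(m+1)(q_i+1)$. For $i=i^*$, use the message itself, which is shorter than this.

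Final round $i$ starts from estimates of the group messages, each wrong with probability at most $p_i$. It computes hash $i$ of each estimate and corrects these $M$ values by Lemma 4(a), with $f_i=2/\ln(1/p_i)$. By (5), it fails with probability at most $e^{-M/2}$.

The estimate for round $i+1$ is found by testing the group messages that have the correct hash $i$, with every block at level $q_i$. By (T1), (T2), (T4) and (2), it is wrong with probability at most

$$mc_1e^{-c_2q_i^2/d}+4(1+2^{q_i})^m2^{-(m+1)(q_i+1)}\le e^{-c_34^i\Lambda^2}=:p_{i+1},$$

provided $\Lambda$ is large. Here we used $q_i\le k=O(d)$. The final rounds therefore cost at most

$$\sum_{i\le i^*}c_0f_i^{3/4}(m+1)(q_i+1)\le c_4\big(\Lambda f_0^{3/4}+\Lambda^{-1/2}\big)\Delta\tag{9}$$

bits per group. The constants $c_3,c_4$ do not depend on $\Lambda$, $J$ or $d$. Round $i^*$ returns the whole message.

Choose $\Lambda$, then $p_0$ and $J$, and then $\gamma$. By (6), (8) and (9), for all large $d$ the parity per group is at most

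$$N_{\rm par}=(A\sqrt m+1+5\eta)\Delta.\tag{10}$$

### D. Coherent implementation

Measuring the individual tests would disturb a positive fraction of the groups. We therefore measure only the corrected output of each round.

Implement a whole round, including its outer decoder, as a unitary $U$ on the received systems and fresh ancillas. Measure its output register, and then apply $U^{-1}$, as in reversible computation [21]. This is a projective measurement. On the original state, its probability of a wrong output is the failure probability computed above.

Apply (2) to the sequence of rounds, with the correct outputs as the desired outcomes. The total error probability is at most

$$4(J+i^*+1)e^{-M/2}.\tag{11}$$

For fixed $d$, the number of rounds is constant, and the operations on a group come from a finite set. Lemma 4 then gives $O(M\log M)$ gates. For a classical channel, no reversal is needed and the time is $O(M)$.

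### E. Delivery of the parity

Spielman [22] gives binary codes of constant rate that correct a constant fraction of errors. They are encodable and decodable in linear time, and decodable by circuits of size $O(N\log N)$.

Fix $\gamma'>0$. Append to a string its sketch from Lemma 4(a), with $b=1$ and small $f$, protected by Spielman's code. The resulting code has rate at least $1-\gamma'/2$ and corrects some fraction $\zeta>0$ of errors.

Add a random mask to its codeword, and send the result in pieces through a fixed channel code. By [23], this code can have rate above $(1-\gamma'/2)C$ and average error below $\zeta/2$. The mask makes the piece errors i.i.d. Hoeffding's inequality shows that $N$ channel uses carry $(1-\gamma')CN$ bits with error at most $e^{-c_5N}$, where $c_5>0$ does not depend on $d$.

We use $n'=\lceil N_{\rm par}/((1-\gamma')C)\rceil$ such channel uses per group. Since $n'=\Theta(\sqrt d)$, the delivery error is below $e^{-M/2}$ for large $d$.

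### F. Rate and exponent

By (10), for small $\gamma'$ and large $d$,

$$C(md+n')-mk\le(1+6\eta)\Delta.$$

Given a small $\varepsilon$, take the least $d$ with $\varepsilon md\ge(1+7\eta)\Delta$. The rate then exceeds $C-\varepsilon$, and $md=(1+o(1))(1+7\eta)^2V/\varepsilon^2$. By (11), the exponent is at least

$$\frac1{2(md+n')}=\frac{1-o(1)}{(1+7\eta)^2}\cdot\frac{\varepsilon^2}{2V}.\tag{12}$$

Some fixed choice of codebooks, tables and mask is at least as good as the average. Padding by a bounded number of symbols gives all large block lengths. As $\eta$ is arbitrary, we obtain the first main result.

**Theorem 1.** *For every cq channel with finite input alphabet, finite-dimensional output and $V>0$,*

$$\lim_{\varepsilon\downarrow0}\frac{E_{\rm eff}(C-\varepsilon)}{\varepsilon^2}=\frac1{2V}.$$

*Proof:* The lower bound is (12). For the upper bound we use the following result of [3], [4]: if $\varepsilon_n\to0$ and $n\varepsilon_n^2\to\infty$, the least error probability at rate $C-\varepsilon_n$ is $\exp(-(1+o(1))n\varepsilon_n^2/(2V))$. Suppose that the ratio exceeded $1/(2V)$ by a fixed amount along a sequence of gaps tending to zero. Letting $\varepsilon_n$ run through these gaps slowly enough would contradict that result. ∎

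## V. Multiple Access Channel

We now take a classical memoryless MAC $W$ with $K$ independent users. It is one of the following.

- A finite MAC with a fixed product input distribution. Here $V$ is the variance of $\log\big(W(Y|X_1,\dots,X_K)/P_Y(Y)\big)$, assumed positive.
- The real Gaussian MAC $Y=\sum_iX_i+Z_0$, with unit noise variance and per-codeword power constraints $P_i>0$. With $P=\sum_iP_i$, put

$$V=(\log e)^2\,\frac{P(P+2)/2+\sum_{i<j}P_iP_j}{(1+P)^2}.$$

This is the sum-rate dispersion of power-shell codebooks, found for two users in [24].

Write $I_S=I(X_S;Y|X_{S^c})$, with Gaussian inputs in the second case, and $I=I_{[K]}$. For a vector $\mathbf R$, write $R(S)=\sum_{i\in S}R_i$. Call $\mathbf R^*$ *interior* if $R^*([K])=I$ and $R^*(S)<I_S$ for every nonempty proper subset $S$. All its coordinates are then positive.

Near an interior point, the message of one user determines the others with high probability. The uncertainty about that user therefore carries the fluctuation of the joint information density, and a single hash tree suffices.

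**Theorem 2.** *Let $\mathbf R^*$ be interior. As $\mathbf R\to\mathbf R^*$ with $\varepsilon=I-R([K])>0$,*

$$E_{\rm eff}(\mathbf R)\ge(1-o(1))\frac{\varepsilon^2}{2V}.$$

*Proof:* See Appendix E. ∎

*Remark:* For $K=1$ with an optimal input, the constant is best possible [1], [2]. It is also best possible for a finite MAC whose product input achieves the capacity and least dispersion of the channel with cooperating transmitters. The noisy modulo-two adder is an example. We claim no converse for other MACs, and no result on the boundary of the sum-rate face.

## VI. Conclusion

Near capacity, efficient decoding costs nothing in the leading term of the error exponent of a cq channel. On classical MACs, linear-time decoding matches the leading term of joint decoding throughout the interior of the sum-rate face. Both results come from making the fluctuations of successive stages proportional. Attaining the exact reliability function efficiently at a fixed rate is left open.

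## Appendix A: Proof of (T1)–(T4)

Property (T1) holds by definition. The projector for $u'$ at level $a$ is at most

$$2^{a-k}(\sigma^{\otimes d})^{-1/2}\tilde\rho_{x(u')}(\sigma^{\otimes d})^{-1/2}.$$

The mean of this operator is $2^{a-k}$ times the identity. False codewords are independent of $\omega$, so (T2) follows.

For the remaining properties we use the Nussbaum–Szkoła coupling [25]. Draw a product eigenvector of the unpinched block state $\rho_x$ with probability equal to its eigenvalue $\lambda'$. Measure it in the joint eigenbasis. This produces $\psi$ with probability $\langle\psi|\rho_x|\psi\rangle=\lambda$, as required.

With $x$ random, $\log(\lambda'/\mu)$ is distributed as a sum of $d$ bounded i.i.d. variables with mean $C$ and variance $V$. Let $\nu=d^{O(1)}$ be the number of eigenspaces of $\sigma^{\otimes d}$. The pinching inequality $\rho_x\le\nu\tilde\rho_x$ [15] gives, for each $x$,

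$$\mathbb E[\lambda'/\lambda]=\operatorname{Tr}\rho_x^2\tilde\rho_x^{-1}\le\nu,\qquad \mathbb E[\lambda/\lambda']\le1.$$

Hence $\Pr\{|\iota-\log(\lambda'/\mu)|>a\}\le(\nu+1)2^{-a}$. The central limit theorem now gives (T3). Hoeffding's inequality gives (T4) for $c\sqrt d\le a\le k$, with $c$ a large constant. Smaller $a$ are covered by increasing $c_1$. ∎

## Appendix B: Proof of Lemma 1

Condition on the variables $\omega$ of all blocks. By (T4), we may assume that all $z_v\le k$.

For an explanation $e$, let $p(e)$ be its passing probability on the undisturbed state, averaged over the false codewords. It factors over the leaves of $e$. Give $e$ the weight $p(e)2^{-\operatorname{cost}(e)}$.

For explanations of the subtree at $v$, define four total weights:

- $w_v$, over all explanations;
- $w_v^{\rm f}$, over the false ones;
- $w_v^{\rm r}$, over those that give the right label at $v$;
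- $w_v^{\rm fr}$, over those that are false but give the right label at $v$.

Let $\lesssim$ hide factors polynomial in $d$. With expectations over the hash tables, we claim that

$$w_v\lesssim1,\quad w_v^{\rm f}\lesssim2^{-\beta_v},\quad \mathbb Ew_v^{\rm r}\lesssim2^{-y_v},\quad \mathbb Ew_v^{\rm fr}\lesssim2^{-y_v-\beta}.\tag{13}$$

At a leaf, (T1) and (T2) give $w_v^{\rm r}\le2^{1-y_v}$, $w_v^{\rm f}\le(k+1)2^{-\beta_v}$ and $w_v^{\rm fr}=0$.

At an internal node, the direct guesses of its label have total weight $2^{-\beta_v}$. The correct one is true and has weight at most $2^{-y_v}$. Every other explanation is a product of explanations of the children, so the first two bounds follow by induction. A product gives the right label in one of two ways.

1. *All child labels are right.* Tables in different subtrees are independent, so the expected weight is $\lesssim2^{-\sum_cy_c}\le2^{-y_v}$. If the product is false, at least one factor is false, which gives a further $2^{-\beta}$.
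2. *Some child label is wrong, and the hash at $v$ collides.* Products with a wrong child label have weight $\lesssim2^{-\beta_v-\beta}$. Each collides with probability $2^{-n_v}$. Their expected contribution is $\lesssim2^{-y_v-\beta}$.

This proves (13). Multiplying over the nodes at height $h_l$, the false explanations that give the right $s_l$ have expected weight $\lesssim2^{-H_l-\beta}$.

Consider the ideal run, in which true explanations behave as in (T1) and all false ones fail. This run has the behavior stated in the lemma. Its sequence of tests does not depend on the false codewords. At stage $l$, it tests only explanations of cost at most $\min\{H_l,H_{l-1}+t_l\}$.

The tested false explanations with the right $s_l$ have expected total passing probability $\lesssim2^{H_l}2^{-H_l-\beta}=2^{-\beta}$.

The other tested false explanations give the right $s_{l-1}$ and a wrong $s_l$. Before the stream is checked, such explanations have expected weight $\lesssim2^{-H_{l-1}-\beta}$. For $l\ge2$ this holds because they are also explanations at stage $l-1$, and for $l=1$ it is the second bound in (13). Each matches the stream with probability $2^{-t_l}$. Their expected total passing probability is therefore also $\lesssim2^{-\beta}$.

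By (2), the actual run differs from the ideal run with probability at most $d^{O(1)}2^{-\beta}=o(1)$. ∎

## Appendix C: Proof of Lemma 2

Fix $\theta\ge1$, and put $\pi=\Pr\{g>\theta\}$. Start with $\xi_0=g$. Given $\xi_h$ with variance $v_h$, take $K_h$ independent copies and set

$$S_h=K_h^{-1/2}\sum_{i=1}^{K_h}\big(\xi_h^{(i)}-\mathbb E\xi_h\big),\qquad \xi_{h+1}=\min\{S_h,\theta\sqrt{v_h}\}.$$

Let $Z_h$ be the normalized sum of the Gaussian leaves of $\xi_h$, and let $\kappa_h=\operatorname{Cov}(\xi_h,Z_h)$.

As $K_h\to\infty$, the pair $(S_h,Z_{h+1})$ converges to a Gaussian pair. Its second moments are constant, so its squares are uniformly integrable. Gaussian integration by parts then gives

$$\kappa_{h+1}\to(1-\pi)\kappa_h,\qquad v_{h+1}\to v_h\operatorname{Var}\min\{g,\theta\}.$$

Since $\Pr\{g>\theta+y\}\le\pi e^{-\theta y}$, we have $\mathbb E(g-\theta)_+^2\le2\pi/\theta^2$. Thus

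$$\operatorname{Var}\min\{g,\theta\}=1-2\pi+\operatorname{Var}(g-\theta)_+\le(1-\pi)^2\Big(1+\frac{8\pi}{\theta^2}\Big).$$

Choose the $K_h$ successively, so large that for all $h\le\lceil(\ln L)/\pi\rceil$,

$$|\kappa_h-(1-\pi)^h|\le\pi,\qquad v_h\le(1-\pi)^{2h}e^{8(\ln L+1)/\theta^2}+\pi.$$

It follows that

$$\|\xi_h-\mathbb E\xi_h-(1-\pi)^hZ_h\|_2^2\le e^{8(\ln L+1)/\theta^2}-1+3\pi.\tag{14}$$

The right side tends to zero as $\theta\to\infty$.

Let $h_l$ be the least $h$ with $(1-\pi)^h\le l/L$. Then $(1-\pi)^{h_l}$ is within $\pi$ of $l/L$. The heights are distinct when $\pi<1/L$, and $h_L=0$.

Take the tree of height $h_1$ with these branching numbers. Undoing the centering and scaling turns the recursion into $\bar x_v=\min\{\bar r_v,\sum_c\bar x_c\}$, with leaves $g_v$ and real constants $\bar r_v$. Define $\bar\Xi_l$ and $\bar N_l$ as in (3).

A normalized sum of i.i.d. centered errors has the same $L^2$ norm as one of them. For large $\theta$, (14) therefore gives

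$$\|\bar N_l-\mathbb E\bar N_l-Z/L\|_2\le\delta/2,\qquad \sum_l\mathbb E\bar N_l=0.$$

Now add $A$ to each leaf, and add $A$ times the number of leaves below $v$ to $\bar r_v$. This adds $A\sqrt m$ to $\bar N_1$ and leaves the other $\bar N_l$ unchanged. Let $\mu_l$ be the resulting means.

For large $A$, all thresholds are positive. Replacing the leaves $A+g_v$ by their positive parts changes each $N_l$ by at most $2\sqrt m\,\|(A+g)_-\|_2$ in $L^2$. This is at most $\delta/2$ for large $A$. ∎

## Appendix D: Proof of Lemma 4

Both parts are standard expander arguments. Part (a) follows [26], [27], and part (b) follows [28], [11].

*(a)* Put $N'=\lceil cf^{3/4}N\rceil$, with $c$ a large absolute constant. If $f>1/4$ or $N'\ge N$, send the word itself. Otherwise take 64 independent random partitions of the symbols into $N'$ cells of nearly equal size. The sketch lists the XOR of each cell.

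Expose the cells of a set of $s\le2fN$ symbols one at a time. Each exposure repeats a cell with probability at most $4s/N'$. The probability that some such set meets fewer than $60s$ cells is at most

$$\sum_{1\le s\le2fN}\Big(\frac{eN}{s}\,2^{64}\Big(\frac{4s}{N'}\Big)^4\Big)^s\le\sum_{s\ge1}\Big(\frac{e\,2^{75}}{c^4}\Big)^s<1.$$

Fix partitions with no such set. In each decoding step, add to a symbol any nonzero discrepancy shown by at least 33 of its cells.

Suppose that $s\le fN$ symbols are wrong. At most $8s$ of their incidences lie in cells shared with another wrong symbol. Hence all but $s/4$ of them are corrected. If $t\le s$ correct symbols are changed, expansion gives $60(s+t)\le64s+31t$. So at most $4s/29$ correct symbols are changed.

The number of errors is thus at least halved, and $O(\log N)$ steps suffice. Cells have bounded size, so examining only cells with a discrepancy gives total time $O(N)$.

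*(b)* Take a $D$-regular bipartite multigraph with $N$ vertices on each side and normalized second singular value at most $\zeta$. For every $\zeta>0$, such graphs exist for some arbitrarily large $D$ and all large $N$ [29].

Cut each symbol into $D$ pieces of $\lceil b/D\rceil$ bits, and place them on the edges of its left vertex. For each right vertex, record $\lceil(\alpha+\gamma/4)D\rceil$ parity symbols of a systematic Reed–Solomon code. The field is large enough when $b$ is large.

Give each left vertex weight 0, 1 or 2 according as it is correct, erased or wrong. The weights have mean at most $\alpha$ and variance at most 1. By Chebyshev's inequality, the average over the neighbors exceeds $\alpha+\gamma/4$ for at most a fraction $f=16\zeta^2/\gamma^2$ of the right vertices. All other right vertices decode correctly.

Correct the exceptional vertices by part (a). The total length is at most

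$$\big(\alpha+\gamma/4+1/D+c_0f^{3/4}\big)N(b+D).$$

This is at most $(\alpha+\gamma)Nb$ for small $\zeta$, large $D$ and then large $b$. ∎

## Appendix E: Proof of Theorem 2

*Block codes.* Fix $0<\eta<1/K$ and a design satisfying (6). Give user $i\ge2$ a block message of $k_i=\lceil d(R_i+\eta\varepsilon)\rceil$ bits. Choose $k_1$ so that

$$\sum_ik_i=\lfloor dI+A\sqrt{dV}\rfloor.$$

Take the least $d$ with $(1-K\eta)\varepsilon md\ge(1+7\eta)\Delta$. As $\mathbf R\to\mathbf R^*$, we have $d\to\infty$ and $k_i/d\to R_i^*$. Below, $c,c'$ denote positive constants independent of $d$.

In the finite case, draw the codewords i.i.d. In the Gaussian case, draw them from $\mathcal N(0,P_i)^{\otimes d}$ conditioned on $dP_i-1\le\|x\|^2\le dP_i$. This event has probability of order $d^{-1/2}$.

For $T\subseteq[K]$, let $Q_T(y|x_T)$ be the output density when the users outside $T$ have unconditioned i.i.d. inputs. The actual density, averaged over their codewords, is at most $d^KQ_T$ for large $d$. Put $\iota_T=\log(Q_T/Q_\emptyset)$, evaluated at the transmitted words and the output. Then

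$$\Pr\{|\iota_T-d(I-I_{T^c})|>a\}\le c'e^{-c\min\{a^2/d,\,a\}},\qquad \frac{\iota_{[K]}-dI}{\sqrt{dV}}\Rightarrow g.\tag{15}$$

In the finite case, these are statements about bounded i.i.d. sums. In the Gaussian case, $\iota_T$ is an affine function of $\|Z_0\|^2$, the nearly constant $\|X_i\|^2$, and the sub-Gaussian inner products $\langle X_i,Z_0\rangle$ and $\langle X_i,X_j\rangle$. This gives the tail bound. Moreover,

$$\iota_{[K]}-dI=\frac{\log e}{2(1+P)}\Big(P(d-\|Z_0\|^2)+2\sum_i\langle X_i,Z_0\rangle+2\sum_{i<j}\langle X_i,X_j\rangle\Big)+O(1).$$

Write each $X_i$ as a rescaled Gaussian vector. The central limit theorem and Slutsky's lemma give the stated $V$.

*Tests for user 1.* Given the other users' codebooks, put $\bar k=\sum_{i\ge2}k_i$ and

$$F(y|x_1)=2^{-\bar k}\sum_{u_2,\dots,u_K}W\big(y|x_1,x_2(u_2),\dots,x_K(u_K)\big).$$

Let $F(y)$ be its average over the law of $x_1$. The test of $u_1'$ at level $a$ passes if $\log\big(F(y|x_1(u_1'))/F(y)\big)\ge k_1-a$. Let $\iota$ be this log-ratio at the true message, and define $z$ as in Sec. II-A. Let $\omega$ consist of $u_1$, its codeword, the output and the other codebooks. Then (T1) is immediate, and (T2) is Markov's inequality.

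By (15), except with probability $e^{-cd}$, every $\iota_T/d$ is within a prescribed small constant of $I-I_{T^c}$. Condition on transmitted words and an output for which this holds, and write $W$ for their likelihood.

In $2^{\bar k}F(y|x_1)$, collect the terms in which exactly the users in a proper subset $T\ni1$ have their true messages. Their mean is at most

$$d^K2^{k(T^c)}Q_T\le2^{-cd}W,$$

because $R^*(T^c)<I_{T^c}$. By Markov's inequality, with probability $1-e^{-cd}$ all the wrong terms together are smaller than $W$. Then

$$W\le2^{\bar k}F(y|x_1)\le2W,\tag{16}$$

and maximum-likelihood decoding of users $2,\dots,K$ given $u_1$ is correct.

In $F(y)$, collect the terms in which exactly the users in $T\subseteq\{2,\dots,K\}$ have their true messages. Their mean is at most

$$d^K2^{-k(T)}Q_T\le d^KQ_\emptyset,$$

because $R^*(T)>I-I_{T^c}$ for nonempty $T$. Also, $F$ is the conditional density of the output given the other codebooks, so $\Pr\{F(Y)<2^{-a}Q_\emptyset(Y)\}\le2^{-a}$. Together with (16), these bounds give

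$$\Pr\{|\iota-(\iota_{[K]}-\bar k)|>a+1\}\le d^{O(1)}2^{-a}+e^{-cd}.$$

Properties (T3) and (T4), with $k=k_1$, now follow from (15).

*Decoding.* The rounds of Sec. IV-B and IV-C recover user 1 from $N_{\rm par}$ parity bits per group, with the error bound (11). Given the true messages of user 1, the other users are decoded wrongly in a group with probability at most $me^{-cd}$, independently across groups. By (5), Lemma 4(a) with $f=O(1/d)$ corrects these errors except with probability $e^{-M/2}$. It costs each of these users $O(d^{1/4})$ bits per group.

*Rates.* Use the delivery code of Sec. IV-E with independent masks and a fixed inner MAC code, which exists by the MAC coding theorem [30]. It operates at rates $(1-\gamma')\mathbf R^*$ for

$$n'=\Big\lceil\frac{N_{\rm par}}{(1-\gamma')R_1^*}\Big\rceil=\Theta(\Delta)$$

channel uses per group. User 1 sends its parity. The other users send their sketches and fill the remaining space with further message bits.

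For $\mathbf R$ near $\mathbf R^*$, user $i\ge2$ exceeds $R_i(md+n')$ bits per group by at least

$$\eta\varepsilon md-2\gamma'R_i^*n'-O(d^{1/4}).$$

This is positive for small $\gamma'$ and large $d$. Under the same conditions, user 1 satisfies

$$mk_1-R_1(md+n')\ge(1-K\eta)\varepsilon md-(1+6\eta)\Delta>0.$$

All rate and power constraints are met. The exponent is at least

$$\frac1{2(md+n')}=(1-o(1))\Big(\frac{1-K\eta}{1+7\eta}\Big)^2\frac{\varepsilon^2}{2V}.$$

Letting $\eta\to0$ completes the proof. ∎
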